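\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tl}{\tilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator*{\Res}{Res}

\title{Bethe vectors as ordered words:\\ a short proof of the eigenvector theorem\\ for twisted Yangian based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the nested Bethe vectors of Olshanski twisted Yangian based spin chains are eigenvectors of the transfer matrix when the Bethe equations hold. The theorem is due to Gerrard, MacKay and Regelskis for bulk symmetry $\gl_{2n}$ and to Regelskis for $\gl_{2n+1}$. We split each generating series into two Zamolodchikov--Faddeev operators, which turns the Bethe vector into a single ordered word. The eigenvalue is read off by reordering this word, and the unwanted terms vanish by a highest weight argument. The even and odd cases are proved together.
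\end{abstract}

\tableofcontents

\section{Introduction}

Open spin chains with ``soliton non-preserving'' boundaries are governed by the twisted Yangians $Y^\pm(\gl_N)$ of Olshanski \cite{Ols92,Mo07}. Their spectra were first obtained by the analytic Bethe ansatz \cite{Doi00,AC06}. Eigenvectors were constructed by the nested algebraic Bethe ansatz, in \cite{GMR19} for $N=2n$ and in \cite{Reg24} for $N=2n+1$. The combined statement is Theorem~3.9 of \cite{Reg24}.

Both papers commute the transfer matrix through matrix-valued creation operators, collect the unwanted terms, and pass to a $Y(\gl_n)$-based model that is solved by further nesting. The odd case also needs the action of the middle entry $s_{n+1,n+1}(v)$ on a Bethe vector, \cite[Lemma~3.8]{Reg24}. That action is derived from recurrence relations and a composite model expansion, in a calculation occupying much of the paper. We know of no other proof of the odd case.

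In this paper we reprove the whole theorem, stated below as Theorem~\ref{T:main}, directly from the defining relations. No result of \cite{GMR19,Reg24} or of the $Y(\gl_n)$ Bethe ansatz is used. The proof has two ingredients.

The first is a change of variables. We write each generating series as $s_{ij}(u)=\theta_j Z_i(u)Z_{\bar\jmath}(\tl u)$, where the $Z_i$ obey a two-term exchange relation. Up to a scalar, the nested Bethe vector then becomes one word,
\begin{equation}\label{intro}
\Psi\;\propto\; Z_1(\bm u^{(1)})\cdots Z_n(\bm u^{(n)})\,Z_{N-n}(\tl{\bm u}^{(n)})\cdots Z_{N-1}(\tl{\bm u}^{(1)}),
\end{equation}
see Proposition~\ref{P:word}. One computation gives the wanted term for every diagonal entry, the middle one included.

The second is a symmetry argument. The substitutions $Z_k\mapsto Z_{k+1}$ are derivations of the exchange relation. Suitable combinations of them annihilate the transfer matrix and, by the Bethe equations, the Bethe vector. They therefore annihilate the sum of the unwanted terms. But they cannot annihilate its leading term, so the sum is zero. The only unwanted term that we compute is a single coefficient for the boundary symmetry $\mathfrak{so}_{2n}$.

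Several ideas are borrowed. The exchange algebra is that of Zamolodchikov and Faddeev \cite{ZZ79,Fa80}, whose use for reflecting boundaries goes back to Cherednik \cite{Ch84}. The splitting of $s_{ij}(u)$ imitates the embedding of $Y^\pm(\gl_N)$ into $Y(\gl_N)$ \cite{Ols92}. Ordered words are a form of the Gelfand--Tsetlin bases of Yangian modules \cite{NT98}, and \eqref{intro} is a counterpart of the trace formulas in \cite{TV13,GMR19,Reg24}. Treating vacuum eigenvalues as free parameters follows Korepin \cite{Ko82}. The highest weight property of on-shell Bethe vectors is classical \cite{FT84}, and raising operators are used to derive action formulas for closed chains in the zero mode method \cite{HL20,LPR26}. Here the highest weight property replaces the action formulas and yields the eigenvector property.

Section~\ref{sec:dp} recalls the twisted Yangian and introduces the exchange algebra. Section~\ref{sec:ba} defines the Bethe vectors and states the theorem. Section~\ref{sec:proof} contains the proof.

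\section{Definitions and preliminaries}\label{sec:dp}

\subsection{Notation}

Let $N\ge2$ be equal to $2n$ or $2n+1$, and fix $\rho\in\C$. Put $\hat n=N-n$, $\bar\imath=N+1-i$ and $\tl u=-u-\rho$. Upper signs refer to the orthogonal case, and lower signs to the symplectic case, in which $N$ is even. Set $\theta_i=\pm1$ for $i\le n$ and $\theta_i=1$ for $i>n$. We use the functions
\[
p(u)=1\pm\frac1{u-\tl u},\qquad f^+(x,y)=1+\frac1{x-y},\qquad f^-(x,y)=1-\frac1{x-y},
\]
and, without further comment, the identities
\[
f^+(x,y)=f^-(y,x)=f^-(\tl x,\tl y)=f^+(\tl y,\tl x).
\]
A set in the place of an argument means the product over its elements. We write $E_i$ for standard basis vectors, $E_{ij}$ for matrix units, and $R(u)=1-u^{-1}P$ for Yang's $R$-matrix, where $P$ is the permutation operator.

\subsection{Twisted Yangian}

Let $S(u)=(s_{ij}(u))_{i,j=1}^N$ be the generating matrix of $Y^\pm(\gl_N)$ in the conventions of \cite{Reg24}. The signs in its commutation relations disappear if we put $\sigma_{ij}(u)=\theta_{\bar\jmath}\,s_{i\bar\jmath}(u)$:
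\begin{align*}
[\sigma_{ij}(u),\sigma_{kl}(v)]
&=\frac{\sigma_{kj}(u)\sigma_{il}(v)-\sigma_{kj}(v)\sigma_{il}(u)}{u-v}
-\frac{\sigma_{ik}(u)\sigma_{jl}(v)-\sigma_{ki}(v)\sigma_{lj}(u)}{u-\tl v}\\
&\quad+\frac{\sigma_{ki}(u)\sigma_{jl}(v)-\sigma_{ki}(v)\sigma_{jl}(u)}{(u-v)(u-\tl v)} .
\end{align*}
With $\bm\sigma(u)=\sum_{i,j} E_i\otimes E_j\otimes\sigma_{ij}(u)$, these are the components of the following equation in $(\C^N)^{\otimes4}$:
\begin{equation}\label{RE}
R_{13}(u-v)R_{23}(\tl u-v)\,\bm\sigma_{12}(u)\,\bm\sigma_{34}(v)
=R_{24}(u-v)R_{14}(\tl u-v)\,\bm\sigma_{34}(v)\,\bm\sigma_{12}(u).
\end{equation}
Of the symmetry relation of $Y^\pm(\gl_N)$ we need only the diagonal part,
\begin{equation}\label{symm}
s_{\bar k\bar k}(u)\mp\frac{s_{kk}(u)}{u-\tl u}=p(\tl u)\,s_{kk}(\tl u).
\end{equation}

\subsection{Exchange algebra}

Let $Y$ be a finite subset of a field $\K\supset\C$, no two elements of which differ by $1$. We call its elements \emph{letters}. A \emph{word} on $Y$ is a product of symbols $Z_i(x)$, $1\le i\le N$, in which each $x\in Y$ occurs exactly once; $i$ is the \emph{colour} of $x$. Let $F(Y)$ be the $\K$-span of the words on $Y$ modulo the relation
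\begin{equation}\label{ZF}
Z_i(x)Z_j(y)=f^-(x,y)\,Z_j(y)Z_i(x)+\frac1{x-y}\,Z_j(x)Z_i(y)
\end{equation}
for adjacent factors. Words on disjoint sets can be multiplied. With $\bm Z(x)=\sum_iE_i\otimes Z_i(x)$, the relation reads
\[
R_{12}(x-y)\,\bm Z_1(x)\bm Z_2(y)=f^-(x,y)\,\bm Z_2(y)\bm Z_1(x).
\]
The matrix $R(x-y)/f^-(x,y)$ satisfies unitarity and the Yang--Baxter equation, so exchanges of adjacent letters obey the Coxeter relations. Hence, for any fixed order of the letters, the $N^{|Y|}$ words in that order form a basis of $F(Y)$.

Relation \eqref{ZF} preserves the multiset of colours, and for $i=j$ it says that factors of equal colour commute. For a colouring $c:Y\to\{1,\dots,N\}$, let $Y_k$, $Y_{<k}$ and $Y_{>k}$ be the sets of letters of colour $k$, less than $k$ and greater than $k$. The \emph{ordered word} of $c$ is
\[
W(c)=Z_1(Y_1)\,Z_2(Y_2)\cdots Z_N(Y_N).
\]

\begin{lemma}\label{L:prod}
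The ordered words form a basis of $F(Y)$. If $Y=Y'\sqcup Y''$ and $c$ restricts to $c'$ and $c''$, then
\begin{equation}\label{prod}
W(c')\,W(c'')=\prod_{\substack{x\in Y',\ y\in Y''\\ c(x)>c(y)}}f^-(x,y)\;W(c)+\cdots,
\end{equation}
where the omitted terms are multiples of ordered words with a larger sum of colours on $Y''$, and so with a smaller sum on $Y'$.
\end{lemma}

\begin{proof}
Multiply an ordered word by $Z_a(x)$ on the left and use \eqref{ZF} to move the colour $a$ past all smaller colours. The result is a combination of ordered words. By induction these span $F(Y)$, and there are $N^{|Y|}$ of them.

At each exchange, the letter carrying the colour $a$ either passes its neighbour, with a factor $f^-$, or swaps colours with it. The colours met along the way do not decrease. So no letter other than $x$ ends with a smaller colour, and if a swap occurs then one of the letters met ends with a larger colour. Now insert the factors of $W(c')$ one at a time, starting with the rightmost. The sum of colours on $Y''$ never decreases. As long as no swap has occurred, the letters to be passed all lie in $Y''$, so the first swap increases this sum.
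\end{proof}

We also need to move a letter $y$ through a whole word $w$ on $Y$. Rewrite \eqref{ZF} as
\[
f^+(y,x)\,Z_i(y)Z_j(x)=Z_j(x)Z_i(y)+\frac1{y-x}\,Z_i(x)Z_j(y).
\]
Let $\cL_x(y)$ be the matrix with entries $\delta_{ir}+(y-x)^{-1}E_{ir}$, where $E_{ir}$ acts on the colour of $x$. Iterating gives
\begin{equation}\label{pass}
f^+(y,Y)\,Z_i(y)\,w=\sum_r\Big(\Big[\prod_{x\in Y}\cL_x(y)\Big]_{ir}w\Big)Z_r(y),
\end{equation}
with the product taken in the order of the letters in $w$. Only $i$ and the colours occurring in $w$ contribute to the matrix product and to the sum. If $i$ does not occur in $w$, the term with $r=i$ is $wZ_i(y)$.

\section{Bethe ansatz}\label{sec:ba}

\subsection{Quantum space}

Let $L$ be a finite-dimensional $Y^\pm(\gl_N)$-module on which $S(u)$ acts as a rational function of $u$. Let $\eta\in L$ be a non-zero vector such that
\begin{equation}\label{vac}
s_{ij}(u)\,\eta=0\quad(i>j),\qquad s_{ii}(u)\,\eta=\mu_i(u)\,\eta .
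\end{equation}
The spin chains of \cite{GMR19,Reg24}, with arbitrary finite-dimensional irreducible bulk and boundary representations, are of this form.

\subsection{Bethe vectors}

For each \emph{level} $1\le k\le n$ choose Bethe roots $\bm u^{(k)}=(u^{(k)}_1,\dots,u^{(k)}_{m_k})$, and write $\bm u$ for the collection of all roots. Let $X$ consist of the roots and their tilded partners. Colour $X$ by
\[
\chi(u^{(k)}_j)=k,\qquad \chi(\tl u^{(k)}_j)=N-k,
\]
and put $X_k=\chi^{-1}(k)$. Thus $X_0=X_N=\emptyset$, and the tilde maps $X_k$ onto $X_{N-k}$. For $k\le n$ we list $X_k$ in the order $u^{(k)}_{m_k},\dots,u^{(k)}_1$, followed by $\tl u^{(n)}_{m_n},\dots,\tl u^{(n)}_1$ if $2k=N$.

We recall the Bethe vectors of \cite[Sections~3.2--3.5]{Reg24}, numbering the basis of each auxiliary space in reverse. This renumbering turns the transposed $R$-matrices used there into the matrices $\cL_x$.

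Attach a space $V_x=\C^k$ to each root $x$ of level $k<n$, and a space $V_x=\C^{\hat n}$ to each of $u^{(n)}_j$ and $\tl u^{(n)}_j$. Let $[\,\cdot\,]^{(k)}$ denote the upper-left $k\times k$ block, and let the entries of $[\cL_x(v)]^{(k)}$ act in $V_x$. The nested monodromy matrices are
\[
T^{(n+1)}(v)=S(v),\qquad T^{(k)}(v)=\prod_{x\in X_k}[\cL_x(v)]^{(k)}\cdot[T^{(k+1)}(v)]^{(k)}\quad(2\le k\le n).
\]
For odd $N$, the matrix $T^{(n)}$ is the reduced monodromy matrix of \cite{Reg24}. The creation operators of level $k<n$ are
\[
\cB^{(k)}=\prod_{x\in X_k}\Big(\sum_{i\le k}(E_i^*)_x\otimes T^{(k+1)}_{i,k+1}(x)\Big).
\]
At level $n$, abbreviating $u_i=u^{(n)}_i$,
\[
\cB^{(n)}=\prod^{\leftarrow}_{1\le i\le m_n}\Bigg(b(u_i)\prod^{\rightarrow}_{i<j\le m_n}\frac{R_{u_i\tl u_j}(\tl u_j-u_i)}{f^+(u_i,\tl u_j)^{\delta_{\hat nn}}}\Bigg),
\qquad
b(u)=\sum_{k,l\le\hat n}(E_k^*)_u\otimes(E_l^*)_{\tl u}\otimes s_{k\bar l}(u).
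\]
Here subscripts name auxiliary spaces, and arrows point towards larger indices. The \emph{Bethe vector} is
\begin{equation}\label{BV}
\Psi=\cB^{(n)}\cdots\cB^{(1)}\Big(\bigotimes_x(E_{\chi(x)})_x\otimes\eta\Big)\in L .
\end{equation}

We call $\bm u$ \emph{admissible} if:
\begin{itemize}
\item[(i)] the numbers $u^{(k)}_j$, $\tl u^{(k)}_j$ are pairwise distinct;
\item[(ii)] no root is a pole of $S$ or a zero of $p$;
\item[(iii)] for even $N$, the denominators $f^+(u_i,\tl u_j)$ in $\cB^{(n)}$ are non-zero.
\end{itemize}
These conditions make explicit the setting of \cite{Reg24}. By (i), each residue in the theorem below belongs to a single root. Condition (ii) is the restriction placed there on the argument of $S$, and (iii) is needed to write down \eqref{BV}.

\subsection{Transfer matrix and Bethe equations}

Fix twist parameters $\ve_i\in\C^\times$ with $\ve_{\bar\imath}=\ve_i$. The \emph{transfer matrix} is $\tau(v)=\sum_i\ve_i\,s_{ii}(v)$. Put $\alpha_k=1$ for $k\le n$, $\alpha_{n+1}=\frac12$, and
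\[
\Gamma_k(v)=f^-(v,X_{k-1})\,f^+(v,X_k)\,\mu_k(v),\qquad
\Lambda(v)=\sum_{k\le\hat n}\alpha_k\ve_k\big(p(v)\Gamma_k(v)+p(\tl v)\Gamma_k(\tl v)\big).
\]

\begin{thrm}[\cite{GMR19,Reg24}]\label{T:main}
Let $\bm u$ be admissible and satisfy the Bethe equations $\Res_{v=u^{(k)}_j}\Lambda(v)=0$ for all $k$ and $j$. Then $\tau(v)\,\Psi=\Lambda(v)\,\Psi$.
\end{thrm}

The proof is given in Section~\ref{sec:proof}. It uses an unfolded form of $\tau$ and $\Lambda$. For $k\le n$ put
\begin{equation}\label{d}
d_k(v)=p(v)\,s_{kk}(v),\qquad d_{\bar k}(v)=s_{\bar k\bar k}(v)\mp\frac{s_{kk}(v)}{v-\tl v},
\end{equation}
and put $d_{n+1}(v)=s_{n+1,n+1}(v)$ if $N$ is odd. Define $\lambda_i(v)$ by the same formulas with $\mu_j$ in place of $s_{jj}$. By \eqref{symm}, $\lambda_{\bar k}(v)=p(\tl v)\mu_k(\tl v)$, and $\mu_{n+1}(\tl v)=\mu_{n+1}(v)$ for odd $N$. Since $p(v)+p(\tl v)=2$, we obtain
\begin{equation}\label{unfold}
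\tau(v)=\sum_{i=1}^N\ve_i\,d_i(v),\qquad
\Lambda(v)=\sum_{i=1}^N\ve_i\,\lambda_i(v)\,f^-(v,X_{i-1})\,f^+(v,X_i).
\end{equation}

\section{Ordered words and the eigenvector property}\label{sec:proof}

From now on the Bethe roots and $v$ are independent variables, and $\bm u^*$ denotes the given admissible solution of the Bethe equations. We work over $\K=\C(\bm u,v)$, with the set of letters $X\cup\{v,\tl v\}$.

\subsection{A formal module}

For $x\in\bm u\cup\{v\}$ define
\begin{equation}\label{split}
s_{ij}(x)=\theta_j\,Z_i(x)Z_{\bar\jmath}(\tl x),\qquad\text{that is,}\qquad \sigma_{ij}(x)=Z_i(x)Z_j(\tl x).
\end{equation}
These elements satisfy \eqref{RE}. Indeed, two exchanges bring either side of \eqref{RE} to
\[
f^-(u,v)\,f^-(\tl u,v)\,\bm Z_3(v)\bm Z_1(u)\bm Z_2(\tl u)\bm Z_4(\tl v).
\]
By \eqref{ZF}, the combinations \eqref{d} become multiples of ordered words:
\begin{equation}\label{dword}
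d_k(x)=\pm\,p(x)\,Z_k(x)Z_{\bar k}(\tl x),\qquad d_{\bar k}(x)=f^-(x,\tl x)\,Z_k(\tl x)Z_{\bar k}(x)\qquad(k\le n).
\end{equation}
For odd $N$, the element $d_{n+1}(x)$ is itself an ordered word. A product of elements $s_{ij}(x)$ with distinct arguments will be called a \emph{monomial}.

For a Bethe root $x$ we keep $\mu_i(x)\in\K$, but we replace $\mu_1(v),\dots,\mu_N(v)$ by independent indeterminates $t_1,\dots,t_N$, also in formula \eqref{unfold} for $\Lambda(v)$. Let $M$ be the quotient of $\K[t]\otimes\bigoplus_YF(Y)$, summed over tilde-stable sets of letters $Y$, by the $\K[t]$-span of the relations
\begin{equation}\label{rel}
w\,s_{ij}(x)=0\quad(i>j),\qquad w\,s_{ii}(x)=\mu_i(x)\,w .
\end{equation}
Here $x\in\bm u\cup\{v\}$, and $w$ is a word on a tilde-stable set not containing $x$. The empty word plays the role of $\eta$.

There is an evaluation map $M\to L\otimes\K$, which restores $t_i=\mu_i(v)$ and applies each monomial to $\eta$. It is well defined because the monomials with a fixed order of arguments form a basis of $F(Y)$, changes of order are governed by \eqref{RE} on both sides, and \eqref{rel} matches \eqref{vac}.

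We call $c(x)+c(\tl x)$ the \emph{pair sum} of a colouring $c$ at $x$.

\begin{lemma}\label{L:basis}
In $M$, an ordered word $W(c)$ on $Y$ vanishes if one of its pair sums exceeds $N+1$. If the pair sum at $x$ equals $N+1$, then
\begin{equation}\label{delete}
f^+(x,Y'_{>c(x)})\,f^+(\tl x,Y'_{>c(\tl x)})\,W(c)=\nu\,W(c|_{Y'}),
\end{equation}
where $Y'=Y\setminus\{x,\tl x\}$ and $\nu$ is the scalar to which \eqref{rel} reduces $W(c|_{\{x,\tl x\}})$. The ordered words with all pair sums at most $N$ form a $\K[t]$-basis of $M$.
\end{lemma}

\begin{proof}
The colours in $s_{ij}(x)$ add up to $N+1+i-j$. Apply Lemma~\ref{L:prod} with $Y''=\{x,\tl x\}$. By triangularity, the first family in \eqref{rel} spans the same space as the ordered words with pair sum at $x$ above $N+1$. Modulo this space, the second family is equivalent to \eqref{delete}.

It remains to check that two pairs $\{x,\tl x\}$ and $\{y,\tl y\}$ of sum $N+1$ can be deleted in either order with the same result. Let $x'$ and $y'$ run over these pairs. The only factors that depend on the order are the $f^+(x',y')$ with $c(x')<c(y')$ for one order, and the $f^+(y',x')$ with $c(y')<c(x')$ for the other. They agree, since $f^+(x',y')=f^+(\tl y',\tl x')$ and $c(x')<c(y')$ is equivalent to $c(\tl y')<c(\tl x')$.
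\end{proof}

Let $M_0$ and $M_1$ be the $\K$-spans in $M$ of the monomials without $v$ and with $v$, respectively. Note that $t_jM_0\subset M_1$. Let $\cO\subset\K$ be the ring of functions that are defined at $\bm u=\bm u^*$ for generic $v$. A vector in $M_0$ or $M_1$ is \emph{regular} if it is a combination of the spanning monomials with coefficients in $\cO$. It is \emph{negligible} if the coefficients can moreover be chosen to vanish at $\bm u^*$. By (ii), the evaluation of a negligible vector vanishes at $\bm u^*$.

\begin{lemma}\label{L:comp}
Every $\zeta\in M_1$ has a unique expansion
\[
\zeta=\sum_{a+b\le N+1}Z_a(v)Z_b(\tl v)\,\zeta_{ab},\qquad \zeta_{ab}\in M_0 .
\]
If $\zeta$ is negligible, then so is every $\zeta_{ab}$.
\end{lemma}

\begin{proof}
Let $w$ run over the monomials in some Bethe roots, taken in a fixed order. By \eqref{RE}, the factor $s(v)$ is moved past another factor by a matrix over $\cO$ whose value at $\bm u^*$ tends to the identity as $v\to\infty$. The same is then true of the matrix expressing the family
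\[
\{s_{ij}(v)\,w: i\le j\}\cup\{w\,s_{ij}(v): i>j\}
\]
in the basis $\{s_{ij}(v)\,w\}$, so this matrix is invertible over $\cO$. Hence every monomial containing $v$ is an $\cO$-combination of such a family, the second part of which vanishes in $M$. This proves existence of an expansion, with negligible components if $\zeta$ is negligible.

By Lemma~\ref{L:basis}, $M_1$ contains $\binom N2\dim_\K M_0$ basis words involving $v$, as well as $t_1M_0,\dots,t_NM_0$. These are linearly independent, so $\dim_\K M_1\ge\binom{N+1}2\dim_\K M_0$. There are $\binom{N+1}2$ pairs $(a,b)$, and uniqueness follows.
\end{proof}

\subsection{The Bethe vector as an ordered word}

Formula \eqref{BV} is a linear combination of monomials applied to $\eta$, so it defines a vector $\Psi\in M_0$. This vector is regular by admissibility. Put
\[
\cN=\prod_{k<l\le n}f^+(X_k,X_l)\;\prod_{\{x,y\}}f^+(x,\tl y),
\]
where $\{x,y\}$ runs over unordered pairs of distinct Bethe roots of levels less than $N/2$.

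\begin{prop}\label{P:word}
In $M$ we have $\Psi=(\pm1)^{q}\,\cN\,W(\chi)$, where $q=m_1+\dots+m_{n-1}$.
\end{prop}

\begin{proof}
\emph{Level $n$.} Identify $E_i\in V_x$ with the colour $i$ of the letter $x$. Then $b(u)$ sends $E_k\otimes E_l$ to $Z_k(u)Z_l(\tl u)$. Each $R$-matrix in $\cB^{(n)}$ exchanges the adjacent letters $\tl u_j$ and $u_i$ at the cost of the factor $f^+(u_i,\tl u_j)$. So $\cB^{(n)}$ sends a product of basis vectors to $\cN_n$ times the word with the same colours and with the letters in the order $u_{m_n},\dots,u_1,\tl u_{m_n},\dots,\tl u_1$. Here $\cN_n=\prod_{i<j}f^+(u_i,\tl u_j)$ for odd $N$, and $\cN_n=1$ for even $N$.

\emph{Lower levels.} List the roots of levels below $n$ as $y_1,\dots,y_q$, in the order in which their creation operators act, and let $l_i-1$ be the level of $y_i$. In the word $Z_1(X_1)\cdots Z_n(X_n)$ move $y_1$, then $y_2$, and so on, to the right through all the sets $X_l$ of higher level. While a letter passes $X_l$, all colours involved are at most $l$. By \eqref{pass}, these moves are therefore performed by exactly the matrices $[\cL_x]^{(l)}$ that occur in $\cB^{(n-1)}\cdots\cB^{(1)}$. Hence, with the same $w_{\bm r}\in F(X_n)$ in both lines,
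\begin{align}
\prod_{k<l\le n}f^+(X_k,X_l)\;Z_1(X_1)\cdots Z_n(X_n)&=\sum_{r_1,\dots,r_q\le n}w_{\bm r}\,Z_{r_q}(y_q)\cdots Z_{r_1}(y_1),\label{head}\\
\Psi&=\cN_n\sum_{r_1,\dots,r_q\le n}w_{\bm r}\,G\,s_{r_ql_q}(y_q)\cdots s_{r_1l_1}(y_1),\label{nest}
\end{align}
where $G=Z_{n+1}(X_{n+1})$ for odd $N$ and $G=1$ for even $N$.

\emph{Untangling.} Put $\xi_i=s_{r_{i-1}l_{i-1}}(y_{i-1})\cdots s_{r_1l_1}(y_1)$. We first claim that
\begin{equation}\label{zero}
Z_r(y_i)Z_{\bar l_i}(\tl y_i)\,\xi_i=0\quad\text{in $M$ if } r>n .
\end{equation}
This word has $i$ pairs of letters. It contains the $i$ colours $\bar l_1,\dots,\bar l_i>\hat n$ and the colour $r>n$. In any ordered word with the same multiset of colours, some pair carries two of these $i+1$ colours, and so has sum at least $(\hat n+1)+(n+1)=N+2$. This proves \eqref{zero}, and left multiples of that word vanish too.

Now let $G'$ be a word on a set $Y$ with all colours greater than $n$. Since $r_i\le n$, formulas \eqref{pass} and \eqref{zero} allow us to replace
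\[
G'\,s_{r_il_i}(y_i)\,\xi_i\qquad\text{by}\qquad \pm f^+(y_i,Y)\,Z_{r_i}(y_i)\;G'Z_{\bar l_i}(\tl y_i)\;\xi_i .
\]
Do this in \eqref{nest} for $i=q,\dots,1$, starting with $G'=G$. As $\bar l_i=\chi(\tl y_i)$, the word $G'$ grows into $Z_{n+1}(X_{n+1})\cdots Z_{N-1}(X_{N-1})$. To its left stands the right hand side of \eqref{head}. The factors $f^+(y_i,Y)$ and $\cN_n$ together make up the second product in $\cN$.
\end{proof}

\begin{exam}
For $N=3$ and two roots, a single exchange gives
\[
f^+(u_1,\tl u_2)\,Z_1(u_2)Z_1(u_1)Z_2(\tl u_2)Z_2(\tl u_1)=s_{12}(u_2)s_{12}(u_1)+\frac{s_{13}(u_2)s_{22}(u_1)}{u_1-\tl u_2},
\]
in agreement with the low rank formulas of \cite{Reg24}.
\end{exam}

The sign does not affect the theorem, so we normalise $\Psi=\cN\,W(\chi)$. For $x\in X$, let $\Psi_x$ be the Bethe vector of $Y=X\setminus\{x,\tl x\}$, normalised in the same way. It is regular as well. By inspection of $\cN$, deleting the pair of $x\in X_k$ divides $\cN$ by
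\begin{equation}\label{ratio}
f^-(x,Y_{<k})\,f^+(x,Y_{>k}).
\end{equation}

\subsection{The wanted term}

Put $\Omega=(\tau(v)-\Lambda(v))\,\Psi\in M_1$. Our aim is to show that $\Omega$ is negligible.

\begin{prop}\label{P:wanted}
The components $\Omega_{ab}$ with $a+b=N+1$ are zero.
\end{prop}

\begin{proof}
By \eqref{dword}, $d_i(v)$ is a multiple of the ordered word in which $v$ and $\tl v$ have colours $i$ and $\bar\imath$. Apply \eqref{prod} to $d_i(v)\,W(\chi)$, and delete the pair $\{v,\tl v\}$ from the leading term by \eqref{delete}. This gives
\[
d_i(v)\,\Psi=\frac{f^-(v,X_{<i})\,f^-(\tl v,X_{<\bar\imath})}{f^+(v,X_{>i})\,f^+(\tl v,X_{>\bar\imath})}\,\lambda_i(v)\,\Psi+\cdots,
\]
where the omitted ordered words have pair sum at most $N$ at $v$. By the triangularity of \eqref{prod}, they are combinations of words $Z_a(v)Z_b(\tl v)\,w$ with $a+b\le N$. Since $f^-(\tl v,X_{<\bar\imath})=f^+(v,X_{>i-1})$ and $f^+(\tl v,X_{>\bar\imath})=f^-(v,X_{<i-1})$, the fraction equals $f^-(v,X_{i-1})f^+(v,X_i)$. Now use \eqref{unfold}.
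\end{proof}

\subsection{Raising operators}

For $1\le k<N$, let $e_k$ act on words by the Leibniz rule, with $e_kZ_i(x)=\delta_{ik}Z_{k+1}(x)$. This respects \eqref{ZF}, because $R$ is $\gl_N$-invariant. It also respects \eqref{rel}, because $e_k\,s_{ij}(x)$ has pair sum above $N+1$ when $i\ge j$. So $e_k$ acts $\K[t]$-linearly on $M$. It sends monomials to signed sums of monomials, and thus preserves $M_0$, $M_1$ and negligibility.

For a colouring $c$ of $Y$, let $c^x$ be obtained by raising the colour of $x$ by one. Then, in $F(Y)$,
\begin{equation}\label{eW}
e_kW(c)=\sum_{x\in Y_k}f^-(x,Y_k\setminus x)\,W(c^x).
\end{equation}
Indeed, $e_kZ_k(Y_k)$ is a combination of the words $Z_k(Y_k\setminus x)Z_{k+1}(x)$. To find the coefficient for a given $x$, write $Z_k(x)$ as the first factor of $Z_k(Y_k)$. By \eqref{prod}, only the term in which $e_k$ acts on this factor contributes, with the stated coefficient.

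The colouring $\chi^x$ has pair sum $N+1$ at $x$. Combining \eqref{eW}, \eqref{delete} and \eqref{ratio}, we get
\begin{equation}\label{ePsi}
e_k\Psi=\sum_{x\in X_k}g(x)\,\Psi_x,\qquad g(x)=\nu(x)\,f^-(x,X_k\setminus x)\,f^+(x,X_{k+1}\setminus\tl x),
\end{equation}
where $\nu(x)$ is the scalar $\nu$ of \eqref{delete} for $\chi^x$.

\begin{lemma}\label{L:BE}
The functions $g(x)$ lie in $\cO$. For $x\in X_k$, the following functions vanish at $\bm u^*$:
\begin{align}
&\ve_{k+1}\,g(x)-\ve_k\,g(\tl x) &&\text{if } 2k<N,\label{B1}\\
&g(x)+g(\tl x) &&\text{if $2k=N$, in the symplectic case},\label{B2}\\
&(x-\tl x-1)\,g(x)+(\tl x-x-1)\,g(\tl x) &&\text{if $2k=N$, in the orthogonal case}.\label{B3}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $x$ is a root of level $k$. With $Y=X\setminus\{x,\tl x\}$, put
\[
A=f^-(x,Y_{k-1})\,f^+(x,Y_k),\qquad B=f^-(x,Y_k)\,f^+(x,Y_{k+1}).
\]
Only the terms $i=k$ and $i=k+1$ of \eqref{unfold} have a pole at $v=x$.

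If $2k<N$, then $g(x)=\theta_k\,\mu_{k+1}(x)B$ and $g(\tl x)=\theta_k\,\mu_k(x)A$, while
\[
\Res_{v=x}\Lambda(v)=p(x)\big(\ve_k\,\mu_k(x)A-\ve_{k+1}\,\mu_{k+1}(x)B\big).
\]
For odd $N$ and $k=n$, the factor $p(x)$ of the second term arises as $f^+(x,\tl x)$.

If $2k=N$, then $g(x)=\lambda_{n+1}(x)B$ by \eqref{dword}, and $g(\tl x)=\pm f^+(x,\tl x)\,\mu_n(x)A$. Hence
\[
\Res_{v=x}\Lambda(v)=\ve_n\big(\pm p(x)\,g(\tl x)-f^-(x,\tl x)\,g(x)\big).
\]
Here $p(x)$ equals $f^-(x,\tl x)$ in the symplectic case and $f^+(x,\tl x)$ in the orthogonal case. In all three cases the residue is the stated function times a factor that is finite and non-zero at $\bm u^*$.
\end{proof}

For $1\le a<N$ define derivations
\[
\cE_a=\begin{cases}
\ve_{a+1}\,e_a-\ve_a\,e_{N-a} & \text{if } 2a\ne N,\\
e_n & \text{if $2a=N$, in the symplectic case},\\
[\,e_n,\ \ve_n\,e_{n-1}+\ve_{n-1}\,e_{n+1}] & \text{if $2a=N\ge4$, in the orthogonal case}.
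\end{cases}
\]
In the first two cases $\cE_a$ raises colours by $r=1$. In the third it raises them by $r=2$: it sends $Z_{n-1}$ to $\ve_nZ_{n+1}$, sends $Z_n$ to $-\ve_{n-1}Z_{n+2}$, and kills the other $Z_i$. In every case $\cE_aZ_a$ is a non-zero constant multiple of $Z_{a+r}$.

\begin{prop}\label{P:sing}
Each vector $\cE_a\Omega$ is negligible.
\end{prop}

\begin{proof}
It suffices to show that $\cE_a\tau(v)=0$ and that $\cE_a\Psi$ is negligible, since then $\cE_a\Omega=(\tau(v)-\Lambda(v))\,\cE_a\Psi$. We have $\tau(v)=\sum_i\ve_i\theta_iZ_i(v)Z_{\bar\imath}(\tl v)$, so
\[
e_a\tau(v)=\ve_a\big(\theta_aZ_{a+1}(v)Z_{\bar a}(\tl v)+\theta_{\bar a}Z_{\bar a}(v)Z_{a+1}(\tl v)\big).
\]
If $2a\ne N$, the bracket is unchanged by $a\mapsto N-a$, and $\ve_{N-a}=\ve_{a+1}$. If $2a=N$ in the symplectic case, the bracket is zero. In the third case, the contributions of $i=n-1,n+2$ cancel those of $i=n,n+1$. Thus $\cE_a\tau(v)=0$.

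In the first two cases $\cE_a\Psi$ is negligible by \eqref{ePsi}, \eqref{B1} and \eqref{B2}, as $\Psi_x=\Psi_{\tl x}$ and $\cE_{N-a}=-\cE_a$ for $2a\ne N$.

In the third case take $y\in X_{n-1}$ and $x\in X_n$. Let $\Psi_{xy}$ be the Bethe vector with both pairs deleted, and let $g'$ denote $g$ computed after the other pair has been deleted. By \eqref{ePsi},
\[
g(y)=g'(y)\,f^+(y,x)\,f^+(y,\tl x),\qquad g(\tl y)=g'(\tl y),\qquad g(x)=g'(x)\,f^+(y,\tl x),
\]
and
\[
\cE_n\Psi=\sum_{y\in X_{n-1}}\sum_{x\in X_n}\Big[\big(\ve_ng(y)+\ve_{n-1}g(\tl y)\big)g'(x)-\big(\ve_ng'(y)+\ve_{n-1}g(\tl y)\big)g(x)\Big]\Psi_{xy}.
\]
At $\bm u^*$ we have $\ve_{n-1}g(\tl y)=\ve_ng(y)$ by \eqref{B1}, so the square bracket equals
\[
\ve_n\,g'(y)\,g(x)\big(2f^+(y,x)-1-f^+(y,x)f^+(y,\tl x)\big)=\ve_n\,g'(y)\,\frac{(x-\tl x-1)\,g(x)}{(y-x)(y-\tl x)} .
\]
Both $g'(y)$ and $\Psi_{xy}$ are the same for $x$ and $\tl x$, so these two terms cancel by \eqref{B3}.
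\end{proof}

Since $\cE_n$ raises colours by two in the even orthogonal case, one component has to be found directly.

\begin{lemma}\label{L:nn}
In the orthogonal case with $N=2n$, the component $\Omega_{nn}$ is negligible.
\end{lemma}

\begin{proof}
Expand $\tau(v)W(\chi)$ in ordered words in $F(X\cup\{v,\tl v\})$. By the proof of Proposition~\ref{P:wanted}, $\Omega_{nn}$ comes only from the words in which $v$ and $\tl v$ both have colour $n$. The terms $d_k(v)$ and $d_{\bar k}(v)$ with $k<n$ give no such words, because they begin with a letter of colour $k$, and by \eqref{prod} the colour of the first letter cannot grow. The remaining terms of $\tau(v)$ add up to $\ve_n\,e_nD$, where $D=Z_n(v)Z_n(\tl v)$, and
\[
(e_nD)\,W(\chi)=e_n\big(D\,W(\chi)\big)-D\,e_nW(\chi).
\]
Work modulo ordered words in which $v$ or $\tl v$ has colour less than $n$; their span is stable under $e_n$. By \eqref{prod}, left multiplication of $W(\chi)$ or $W(\chi^x)$, $x\in X_n$, by $D$ then just adjoins $v$ and $\tl v$ to the letters of colour $n$, with the common factor $f^-(v,X_{<n})f^-(\tl v,X_{<n})$. By \eqref{eW}, raising $x$ after this has been done costs the extra factor $f^-(x,v)f^-(x,\tl v)$. Therefore
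\[
\Omega_{nn}=\ve_n\sum_{x\in X_n}\big(f^-(x,v)f^-(x,\tl v)-1\big)\,g(x)\,\Psi_x
=-\ve_n\sum_{x\in X_n}\frac{(x-\tl x-1)\,g(x)}{(x-v)(x-\tl v)}\,\Psi_x .
\]
The denominator is invariant under $x\mapsto\tl x$, so the claim follows from \eqref{B3}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

By Proposition~\ref{P:wanted},
\[
\Omega=\sum_{a+b\le N}Z_a(v)Z_b(\tl v)\,\Omega_{ab}.
\]
Let $\Omega'$ be the sum of those terms for which $\Omega_{ab}$ is not negligible, and suppose that there is at least one. Among them choose $(a,b)$ with $a+b$ maximal, and then with $a$ maximal.

In the even orthogonal case $(a,b)\ne(n,n)$ by Lemma~\ref{L:nn}, so $a=n$ forces $n\ge2$ and $a+b\le N-1$. In all cases, therefore, $\cE_a$ is defined and raises colours by an amount $r$ with $a+b+r\le N+1$. The Leibniz rule then gives $\cE_a\Omega'$ directly in the form of Lemma~\ref{L:comp}.

Only three terms of $\Omega'$ could contribute to the component $(a+r,b)$, namely those with indices $(a,b)$, $(a+r,b-r)$ and $(a+r,b)$. The last two are absent by our choice. So this component is a non-zero constant multiple of $\Omega_{ab}$. On the other hand, $\Omega-\Omega'$ is negligible, so $\cE_a\Omega'$ is negligible by Proposition~\ref{P:sing}. By Lemma~\ref{L:comp} all its components are negligible, which is a contradiction.

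Hence $\Omega$ is negligible. Evaluating it in $L$ and setting $\bm u=\bm u^*$ gives $\tau(v)\Psi=\Lambda(v)\Psi$. \qed

\begin{rmk}
The full force of (i), and the condition on the zeros of $p$, were used only to pass from residues to \eqref{B1}--\eqref{B3}. If the vanishing of these functions is taken as the Bethe equations, the proof applies whenever neither they nor the ingredients of \eqref{BV} have a pole at $\bm u^*$.
\end{rmk}

\section{Conclusions}

We have derived the eigenvector theorem of \cite{GMR19,Reg24} from the exchange relation \eqref{ZF}, for all $N\ge2$, both boundary types and every twist. The nesting enters only in Proposition~\ref{P:word}, to identify the Bethe vector with the word \eqref{intro}. After that, the middle entry of the odd twisted Yangian needs no separate treatment, and no recurrence relations are required. The argument does not address the non-vanishing or the completeness of the Bethe vectors.

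\end{document}
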